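\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\oG}{\overline{G}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Cen}{\operatorname{Cen}}
\newcommand{\bk}{{\bf k}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Intersections in a group compactification]
{A short proof of the He--Lu theorem on intersections in a group compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\oG$ be the wonderful compactification of an adjoint semi-simple group $G$.
He and Lu determined when a $B\times B$-orbit in $\oG$ meets a
$B^-\times B^-$-orbit, and when a $G$-stable piece meets a $B^-\times B$-orbit.
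They showed that these intersections are smooth and irreducible, that their
closures are the intersections of the closures, and that they form strongly
admissible partitions. We give a short proof, in any characteristic, which needs
neither the explicit closure orders nor the dimension formulas for the orbits and
the pieces. It rests on the semicontinuity of orbit dimensions in a torus bundle
over $\oG$, and on one explicit point of the closed $G\times G$-orbit.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
All varieties are over an algebraically closed field $\bk$, and subvarieties are
locally closed. Following \cite{HL}, we call a decomposition of a variety into
finitely many disjoint smooth irreducible subvarieties a {\it partition} if the
closure of any member is a union of members.

\subsection{}
Let $G$ be a connected semi-simple group of adjoint type, with opposite Borel
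subgroups $B$ and $B^-$, maximal torus $H=B\cap B^-$, simple roots $\Gamma$ and
Weyl group $W$. Its wonderful compactification $\oG$ \cite{DP,DS} has one
$G\times G$-orbit $Z_J=(G\times G)\cdot h_J$ for each $J\subset\Gamma$, and
$Z_\emptyset$ is the closed orbit. The orbits of a Borel subgroup of $G\times G$,
studied by Brion \cite{B} and Springer \cite{Sp}, form a partition of $\oG$. So do
the $G$-stable pieces of Lusztig \cite{L}, by a theorem of He \cite{H}. He and Lu
\cite{HL} described how these partitions intersect, and the purpose of this paper
is to give a simpler proof of their theorem.

\subsection{}
To state it, let $W_J$ be the subgroup of $W$ generated by $J\subset\Gamma$, and
let $W^J$ be the set of minimal representatives for $W/W_J$. We write $\min$ and
$\max$ for the smallest and the largest element of a coset or double coset in the
Bruhat order. For $a,b\in W$, define $a\ast b\in W$ by
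$\ol{B(a\ast b)B}=\ol{BaBbB}$. Fix an automorphism $\delta$ of $G$ that preserves
$B$ and $H$, and let $G_\delta\subset G\times G$ be its graph. For $w,x\in W^J$
and $y\in W$, put
\begin{equation}\label{eq-four}
\begin{aligned}
{}[J,x,y]&=(B\times B)(x,y)\cdot h_J,\\
[J,x,y]^{-,+}&=(B^-\times B)(x,y)\cdot h_J,\\
[J,x,y]^{-,-}&=(B^-\times B^-)(x,y)\cdot h_J,\\
Z_{J,\delta,w}&=G_\delta\cdot[J,w,1].
\end{aligned}
\end{equation}
The sets in the last line are the {\it $G_\delta$-stable pieces}.

For a non-empty subvariety $X\subset Z_J$, let $\cd(X)=\dim Z_J-\dim X$. Closures
are always taken in $\oG$. A partition of $\oG$ is {\it admissible} if every
member lies in some $Z_J$, and $\cd(X')\ge\cd(X)$ for all members $X,X'$ with
$X'\subset\ol X$. It is {\it strongly admissible} if, in addition, the closure of
every member in $Z_J$ meets $Z_K$ for all $K\subset J$.

For $J\subset\Gamma$, $u,w,x\in W^J$ and $v,y\in W$, consider the two cases
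\begin{align*}
&{\rm (I)}&& X=[J,x,y],&& Y=[J,u,v]^{-,-};\\
&{\rm (II)}&& X=Z_{J,\delta,w},&& Y=[J,x,y]^{-,+}.
\end{align*}

\begin{thm}[He--Lu]\label{thm-main}
In each of the two cases, the following hold.

1) These conditions are equivalent:
\begin{itemize}
\item[a)] $X\cap Y\neq\emptyset$;
\item[b)] $x\le u$ and $v\le\max(yW_J)$ in case {\rm (I)},\\
$\min(W_J\,\delta(w))\le y^{-1}\ast\delta(x)$ in case {\rm (II)};
\item[c)] $\ol X\cap\ol Y\cap Z_\emptyset\neq\emptyset$;
\item[d)] $\ol X\cap\ol Y\neq\emptyset$.
\end{itemize}

2) Under these conditions, $X$ and $Y$ meet transversally in $Z_J$, the variety
$X\cap Y$ is smooth and irreducible, and $\ol{X\cap Y}=\ol X\cap\ol Y$.

3) As the parameters vary, the non-empty sets $X\cap Y$ form a strongly admissible
partition of $\oG$. So do the sets $X$, and so do the sets $Y$.
\end{thm}

This comprises Propositions 3.1 and 3.2 and Theorems 3.2 and 3.3 of \cite{HL},
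together with the transversality and irreducibility proved there.

\subsection{}
The proof in \cite{HL} has three computational parts. The criteria b) are obtained
in auxiliary homogeneous spaces, by a calculus of three operations on $W$, and are
then transported to $Z_J$. Admissibility is read off from the explicit closure
orders of Springer and He and from the dimension formulas. Finally, strong
admissibility of the intersections is checked by further computations in $W$.

We avoid these computations as follows. First, the codimension of a Borel orbit in
$Z_J$ is, up to sign and a constant independent of $J$, the dimension of an orbit
in a torus bundle over $\oG$. It is therefore semicontinuous
(Lemma \ref{lem-semi}). Second, this property of $Y$ alone implies
$\ol{X\cap Y}=\ol X\cap\ol Y$, with no information about the boundary of $X$
(Proposition \ref{prop-closure}). Third, once this is known, we never have to
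construct a point of $X\cap Y$. It is enough to write down one point of
$\ol X\cap\ol Y$ in the closed orbit (Proposition \ref{prop-point}), and the same
point gives strong admissibility.

Several ingredients are due to others. Lemma \ref{lem-R} and its proof are
Richardson's \cite{R}, in the form given in \cite[Lemma 2.2]{HL}. The statement of
Lemma \ref{lem-semi} is due to Brion \cite{B} over $\mathbb C$, and is deduced from
\cite{Sp} in \cite{HL}. The bundle in our proof of it is familiar from the theory
of the Vinberg monoid. The dimension count in Proposition \ref{prop-closure} is a
one-sided version of that in \cite[Theorem 3.1]{HL}. Lu and Yakimov \cite{LY} used
the closed orbit to describe closures of pieces, and the element $z$ in
Proposition \ref{prop-point} already appears in \cite{HL}.

Among later work, Perrin \cite[\S3]{P} treats the intersections of case (I) in
smooth toroidal embeddings in positive characteristic. He also counts dimensions,
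and uses the closed orbit to compute their projections to flag varieties. He and
Xie \cite{HX} take case (I) of the theorem as an input and construct a Bruhat atlas
for it. They also list the torus fixed points in the closures of its strata.

\subsection{}
Let $P_J\supset B$ and $P_J^-\supset B^-$ be the parabolic subgroups of type $J$,
with unipotent radicals $U_J$ and $U_J^-$, and let $M_J=P_J\cap P_J^-$. Put
$U=U_\emptyset$ and $U^-=U_\emptyset^-$. Since $G$ is adjoint, the simple roots
identify $H$ with $(\bk^*)^\Gamma$, and the center $\Cen(M_J)$ with
$(\bk^*)^{\Gamma\setminus J}$. We use the same letter for an element of $W$ and
for a representative in $G$. The few facts needed about $W$ are in the Appendix.

We will use the {\it dimension inequality}: if $V_1,V_2$ are irreducible closed
subvarieties of a smooth irreducible variety $V$, then each irreducible component
of $V_1\cap V_2$ has dimension at least $\dim V_1+\dim V_2-\dim V$.

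\section{Intersections in $Z_J$}

\subsection{}\label{subsec-recall}
We take the following facts as known. For (F1)--(F3), see \cite{DS} or
\cite[\S6.1]{BK}. For (F4), see \cite{Sp,L,H}, and \cite[\S2]{LY} for general
$\delta$.

(F1) The variety $\ol{Z_J}=\bigsqcup_{K\subset J}Z_K$ is smooth and projective, of
dimension $\dim G-|\Gamma\setminus J|$. For $\alpha\in\Gamma$, write $D_\alpha$
for the divisor $\ol{Z_{\Gamma\setminus\{\alpha\}}}$.

(F2) The inclusion of $H=(\bk^*)^\Gamma$ in $G$ extends to an
$H\times H$-equivariant embedding of $\bk^\Gamma$ in $\oG$, and the action map
$U\times U^-\times\bk^\Gamma\to\oG$ is an open embedding. In this chart $D_\alpha$
is defined by the $\alpha$-th coordinate of $\bk^\Gamma$, and $h_J\in\bk^\Gamma$
is the characteristic function of $J$.

(F3) The stabilizer of $h_J$ in $G\times G$ is
\[
(U_J^-\times U_J)\,\{(tm,m):\ m\in M_J,\ t\in\Cen(M_J)\}.
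\]

(F4) Each of the four families in \eqref{eq-four} is a partition of $\oG$.

It follows from (F2) that the orbit maps $G\times G\to Z_J$ are smooth, and from
(F3) that their fibers are irreducible.

\subsection{}
The necessity of the conditions b) can be seen in partial flag varieties.

\begin{prop}\label{prop-nec}
In Theorem \ref{thm-main}, a) implies b).
\end{prop}

{\bf Proof.} By (F3) there is an equivariant map
$\pi:Z_J\to G/P_J^-\times G/P_J$ with $\pi(h_J)=(P_J^-,P_J)$. Assume that
$\pi(X)$ meets $\pi(Y)$.

In case (I), $BxP_J^-$ meets $B^-uP_J^-$ and $ByP_J$ meets $B^-vP_J$. Thus
\[
x\in BB^-uP_J^-\qquad\mbox{and}\qquad v^{-1}\in P_J\,y^{-1}BB^-.
\]
Lemma \ref{lem-W} 2) gives $x\le u$ and $\min(vW_J)\le y$. The second inequality
implies $v\le\max(yW_J)$ by (W2).

In case (II), $\pi(X)=G_\delta\cdot(wP_J^-,P_J)$, because $B$ and $\delta(B)=B$ fix
the second coordinate of $(wP_J^-,P_J)$. So some $g\in G$ satisfies
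$gw\in B^-xP_J^-$ and $\delta(g)\in ByP_J$. Hence
\[
\delta(w)=\delta(g)^{-1}\delta(gw)\in P_J\,y^{-1}BB^-\delta(x)\,P^-_{\delta(J)}.
\]
By (W3) and Lemma \ref{lem-W} 2),
\[
\min(W_J\,\delta(w))=\min(W_J\,\delta(w)\,W_{\delta(J)})\le y^{-1}\ast\delta(x).
\]
\qed

\subsection{}\label{subsec-RQ}
From now on, $Q$ is one of the groups $B\times B$, $B^-\times B$,
$B^-\times B^-$, and $R$ is a closed connected subgroup of $G\times G$ such that
\[
R\cap Q\ \mbox{ is connected}\qquad\mbox{and}\qquad
\Lie(R)+\Lie(Q)=\Lie(G\times G).
\]
These conditions hold for $(R,Q)=(B\times B,\,B^-\times B^-)$, which we use in
case (I), and for $(R,Q)=(G_\delta,\,B^-\times B)$, which we use in case (II).
Indeed, $R\cap Q$ is $H\times H$ or the graph of $\delta|_H$, and
$\Lie(B)+\Lie(B^-)=\Lie(G)$.

\begin{lem}[Richardson]\label{lem-R}
Let $X\subset Z_J$ be an irreducible $R$-stable subvariety, and let $Y$ be a
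$Q$-orbit that meets $X$. Then $X\cap Y$ is irreducible of dimension
$\dim X-\cd(Y)$. If $X$ is smooth, the intersection is transversal in $Z_J$, and
hence smooth.
\end{lem}

{\bf Proof.} Let $p\in X\cap Y$, and consider
\[
f:\ R\times Q\longrightarrow G\times G\longrightarrow Z_J,\qquad
(r,q)\longmapsto rq\longmapsto rq\cdot p.
\]
Both arrows are smooth, hence open, and their non-empty fibers are irreducible;
those of the first are copies of $R\cap Q$. Under such a map, the preimage of an
irreducible subvariety is empty or irreducible of the same codimension. So
$f^{-1}(X)$ is irreducible of codimension $\cd(X)$. But $f^{-1}(X)=R\times Q'$,
where $Q'$ is the preimage of $X\cap Y$ under the orbit map $Q\to Y$. Hence
$X\cap Y$ is irreducible of codimension $\cd(X)$ in $Y$. Finally, the image of the
differential of $f$ at $(1,1)$ is $T_pZ_J$, and it lies in $T_pX+T_pY$. \qed

\section{Intersections in $\oG$}

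\subsection{}
The next lemma is our substitute for the closure orders and the dimension
formulas.

\begin{lem}\label{lem-semi}
If $Y$ and $Y'$ are $Q$-orbits in $\oG$ with $Y'\subset\ol Y$, then
$\cd(Y')\ge\cd(Y)$.
\end{lem}

{\bf Proof.} Each line bundle $\mathcal O(D_\alpha)$ is $G\times G$-equivariant,
with an invariant section whose divisor is $D_\alpha$. Let $E\to\oG$ be the fiber
product of these bundles with their zero sections removed. It is an equivariant
principal $(\bk^*)^\Gamma$-bundle. We claim that
\begin{equation}\label{eq-key}
\dim(Q\cdot e)=\dim G-\cd(Q\cdot p)\qquad\mbox{for every $e\in E$ over $p\in\oG$.}
\end{equation}

By (F4) we may assume that $p=(x,y)\cdot h_K$ with $x,y\in W$. The stabilizer
$Q_p$ acts on the fiber of $E$ at $p$ through a homomorphism
$\chi=(\chi_\alpha):Q_p\to(\bk^*)^\Gamma$, with kernel $Q_e$. If $\alpha\in K$,
then $\chi_\alpha$ is trivial, because the invariant section does not vanish at
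$p$. If $\alpha\notin K$, then $\chi_\alpha$ is the character of $Q_p$ on the
normal line to $D_\alpha$ at $p$. For $t\in\Cen(M_K)$, the element $(xtx^{-1},1)$
lies in $Q_p$, and by (F2) it acts on this line by $\alpha(t)$. So the image of
$\chi$ is exactly $(\bk^*)^{\Gamma\setminus K}$. Therefore
$\dim(Q\cdot e)=\dim(Q\cdot p)+|\Gamma\setminus K|$, which is \eqref{eq-key} by
(F1).

For any $n$, the points of $E$ whose $Q$-orbit has dimension at most $n$ form a
closed set. Since $E\to\oG$ is open and surjective, \eqref{eq-key} shows that
$\{p\in\oG:\cd(Q\cdot p)\ge\cd(Y)\}$ is closed. This set contains $Y$, and so it
contains $Y'$. \qed

\subsection{}
We can now compute closures of intersections. Here $X$ need not belong to any
partition; it may, for instance, be a single $G_\delta$-orbit.

\begin{prop}\label{prop-closure}
For every irreducible $R$-stable subvariety $X\subset Z_J$ and every $Q$-orbit
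$Y\subset Z_J$, one has $\ol X\cap\ol Y=\ol{X\cap Y}$. In particular, if $\ol X$
meets $\ol Y$, then $X$ meets $Y$.
\end{prop}

{\bf Proof.} Put $d=\dim X-\cd(Y)$. By the dimension inequality in $\ol{Z_J}$,
every component of $\ol X\cap\ol Y$ has dimension at least $d$. So it suffices to
cover the complement of $X\cap Y$ in $\ol X\cap\ol Y$ by finitely many
subvarieties of dimension less than $d$.

Let $Y'$ run over the $Q$-orbits in $\ol Y$. Let $X'$ run over $X$ and the
irreducible components of the sets $(\ol X\setminus X)\cap Z_K$, which are
$R$-stable because $R$ is connected. The finitely many sets $X'\cap Y'$ cover
$\ol X\cap\ol Y$. When one of them is non-empty, Lemmas \ref{lem-R} and
\ref{lem-semi} give
\[
\dim(X'\cap Y')=\dim X'-\cd(Y')\le\dim X-\cd(Y)=d.
\]
If $X'\neq X$, then $\dim X'<\dim X$. If $X'=X$ and $Y'\neq Y$, then
$Y'\subset Z_J$, so $\cd(Y')>\cd(Y)$. The inequality is thus strict unless
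$(X',Y')=(X,Y)$. \qed

\subsection{}
Next we find a point of $\ol X\cap\ol Y$. For $a,b\in W$, let
$p(a,b)=(a,b)\cdot h_\emptyset$; this is the point $(aB^-,bB)$ of
$Z_\emptyset=G/B^-\times G/B$. If $z\in W_J$, then $(z,z)$ fixes $h_J$ by (F3), and
$h_\emptyset$ lies in the closure of $(H\times H)\cdot h_J$ by (F2). Hence
\begin{equation}\label{eq-limit}
p(xz,yz)\in\ol{(H\times H)(x,y)\cdot h_J}\qquad
\mbox{for all }x,y\in W,\ z\in W_J.
\end{equation}
The closure relations of Schubert cells then show that, for any $z\in W_J$,
\begin{align}
p(a,b)&\in\ol{[J,u,v]^{-,-}}&&\mbox{if }a\le uz\mbox{ and }b\ge vz,\label{eq-mm}\\
p(a,b)&\in\ol{[J,x,y]^{-,+}}&&\mbox{if }a\le xz\mbox{ and }b\le yz.\label{eq-mp}
\end{align}

\begin{prop}\label{prop-point}
In Theorem \ref{thm-main}, b) implies c).
\end{prop}

{\bf Proof.} Choose $z\in W_J$ with $yz=\max(yW_J)$.

In case (I), $xz\le uz$ by (W1), and $vz\le yz$ by (W2). So $p(xz,yz)$ lies in
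$\ol X$ by \eqref{eq-limit}, and in $\ol Y$ by \eqref{eq-mm}.

In case (II), Lemma \ref{lem-W} 1) gives $a\le x$ and $b\le y$ with
$b^{-1}\delta(a)=\min(W_J\,\delta(w))$. Put $g=aw^{-1}$. Then
$\delta(g)\in bW_J$, so $\delta(g)\le yz$ by (W2). Also $a\le x\le xz$. The point
\[
p(a,\delta(g))=(g,\delta(g))\cdot p(w,1)
\]
therefore lies in $\ol Y$ by \eqref{eq-mp}. It lies in $\ol X$ because $\ol X$ is
$G_\delta$-stable and contains $p(w,1)$ by \eqref{eq-limit}. \qed

\subsection{Admissible partitions}
By Lemma \ref{lem-semi}, the first three partitions in \eqref{eq-four} are
admissible. The fourth inherits this property from the first.

\begin{lem}\label{lem-pieces}
The partition of $\oG$ into $G_\delta$-stable pieces is admissible.
\end{lem}

{\bf Proof.} Let $O=[J,w,1]$ and $X=G_\delta\cdot O$, and let
$X'\subset\ol X\cap Z_K$ be a piece. Since $\ol O$ is stable under the Borel
subgroup $G_\delta\cap(B\times B)$ of $G_\delta$, the set $G_\delta\cdot\ol O$ is
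closed. So the action map $G_\delta\times\ol O\to\ol X$ is surjective, and all its
fibers have dimension at least $\dim G+\dim O-\dim X$. The preimage of $X'$ lies in
$G_\delta\times(\ol O\cap Z_K)$. Hence
\[
\dim X'+\dim O-\dim X\le\dim(\ol O\cap Z_K)\le\dim Z_K-\cd(O),
\]
where the last step is Lemma \ref{lem-semi}. As $\dim O+\cd(O)=\dim Z_J$, this
says that $\cd(X)\le\cd(X')$. \qed

\begin{lem}\label{lem-strong}
An admissible partition is strongly admissible if the closure of each member meets
$Z_\emptyset$.
\end{lem}

{\bf Proof.} Let $S\subset Z_J$ be a member, and let $K\subset J$. The set
$\ol S\cap\ol{Z_K}$ is non-empty, so the dimension inequality in $\ol{Z_J}$ shows
that its dimension is at least $\dim Z_K-\cd(S)$. For $I\subsetneq K$,
admissibility bounds the dimension of $\ol S\cap Z_I$ by $\dim Z_I-\cd(S)$, which
is smaller. So $\ol S$ meets $Z_K$. \qed

\subsection{Proof of Theorem \ref{thm-main}}
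Propositions \ref{prop-nec} and \ref{prop-point} give
a) $\Rightarrow$ b) $\Rightarrow$ c). Clearly c) implies d), and d) implies a) by
Proposition \ref{prop-closure}. This proves 1). Part 2) is Lemma \ref{lem-R}
together with Proposition \ref{prop-closure}.

By 2) and (F4), $\ol{X\cap Y}$ is the union of the sets $X'\cap Y'$, where
$X'\subset\ol X$ and $Y'\subset\ol Y$ are members of the two given partitions. So
the non-empty intersections form a partition. It is admissible, because
\[
\cd(X'\cap Y')=\cd(X')+\cd(Y')\ge\cd(X)+\cd(Y)=\cd(X\cap Y)
\]
by Lemmas \ref{lem-R}, \ref{lem-semi} and \ref{lem-pieces}. The closure of
$X\cap Y$ meets $Z_\emptyset$ by c), and the closures of all the sets in
\eqref{eq-four} meet $Z_\emptyset$ by \eqref{eq-limit}. Now Lemma \ref{lem-strong}
gives 3). \qed

\subsection{}
For completeness, we recall how He and Lu deduce their results on proper
intersections \cite[Theorem 3.1]{HL}. Take either the two partitions intersected in
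(I) or (II), or else any partition in Theorem \ref{thm-main} 3) together with the
partition into $G\times G$-orbits.

\begin{cor}
Let $X\subset Z_J$ and $Y\subset Z_K$ be members of the first and of the second
partition, and assume that $\ol X$ meets $\ol Y$. Then $\ol X$ and $\ol Y$
intersect properly in $\ol{Z_{J\cup K}}$. The components of $\ol X\cap\ol Y$ are
the non-empty sets $\ol{X'\cap Y'}$, where $X'\subset\ol X$ and $Y'\subset\ol Y$
are members lying in $Z_{J\cap K}$ with $\cd(X')=\cd(X)$ and $\cd(Y')=\cd(Y)$.
\end{cor}

{\bf Proof.} The set $\ol X\cap\ol Y$ is a disjoint union of irreducible sets
$X'\cap Y'\subset Z_I$ with $I\subset J\cap K$, of dimension
\begin{align*}
\dim Z_I-\cd(X')-\cd(Y')&\le\dim Z_{J\cap K}-\cd(X)-\cd(Y)\\
&=\dim X+\dim Y-\dim Z_{J\cup K}.
\end{align*}
Equality holds exactly for the listed pairs. By the dimension inequality, no
component of $\ol X\cap\ol Y$ has smaller dimension. \qed

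\section{Appendix}

We collect the standard facts about $W$ that were used above. For the first three,
see \cite[Chapter 2]{BB}.

(W1) If $x\le u$ in $W^J$ and $z\in W_J$, then $x\le xz\le uz$. This is the subword
property, since lengths add in the products $xz$ and $uz$.

(W2) If $a\le b$, then $\max(aW_J)\le\max(bW_J)$. This follows from the same
statement for $\min$ and from (W1).

(W3) If $d\in W^K$, then $\min(W_Id)=\min(W_IdW_K)$. Indeed, a reduced word for
$\min(W_Id)$ is a final segment of one for $d$, so $\min(W_Id)$ is also in $W^K$.

\begin{lem}\label{lem-W}
Let $a,b,c,d\in W$ and $I,K\subset\Gamma$.

1) $c\le a\ast b$ if and only if $c=a'b'$ for some $a'\le a$ and $b'\le b$.

2) If $d\in P_I\,aBB^-b\,P_K^-$, then $\min(W_IdW_K)\le a\ast b$.
\end{lem}

{\bf Proof.} For a simple reflection $s$ one has $sBcB\subset BcB\cup BscB$.

1) Let $s_1\cdots s_n$ be a reduced word for $a$ followed by one for $b$. Then
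$\ol{B(a\ast b)B}$ is the product of the minimal parabolic subgroups
$B\cup Bs_iB$. By the rule above, this product is the union of the sets $BcB$,
where $c$ runs over the products of subwords of $s_1\cdots s_n$.

2) Since $B^-$ is conjugate to $B$ by the longest element of $W$, the same rule
gives
\[
sBcB^-\subset BcB^-\cup BscB^-,\qquad BcB^-s\subset BcB^-\cup BcsB^-.
\]
Starting from $BB^-$ and multiplying by one letter at a time, we see that
$aBB^-b$ is covered by the sets $Ba'b'B^-$ with $a'\le a$ and $b'\le b$. Likewise,
$P_I\,a'b'\,P_K^-$ is covered by the sets $BcB^-$ with $c\in W_I\,a'b'\,W_K$. The
sets $BcB^-$ are pairwise disjoint, so $d\in W_I\,a'b'\,W_K$ for some such $a'$ and
$b'$. Hence $\min(W_IdW_K)\le a'b'\le a\ast b$ by 1). \qed

\end{document}
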